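\documentclass[oneside,abstracton]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\SLn}{\operatorname{SL}(n)}
\newcommand{\GLn}{\operatorname{GL}(n)}
\newcommand{\Conc}{\operatorname{Conc}(\R_+)}

\title{A Short Proof of the\\ Centro-Affine Hadwiger Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Haberl and Parapatits on upper
semicontinuous, $\SLn$-invariant valuations on convex bodies with the origin as
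an interior point. Its core, the classification on polytopes, is obtained from
first principles, under measurability alone, and by the same argument in all
dimensions $n\geq2$.
\end{abstract}

\hspace{0.4cm}{\small Mathematics subject classification: 52A20, 52B45}

\section{Introduction}

A real valued function $\mu$ on a family of sets is called a valuation if
\[
\mu(K)+\mu(L)=\mu(K\cup L)+\mu(K\cap L)
\]
for any two members $K,L$ whose union and intersection are members as well. The
model for classification results on valuations is the following theorem of
Hadwiger \cite{Had}, of which Klain \cite{Klain} found a short proof. It
concerns the space $\cK^n$ of convex bodies in $\R^n$ with the Hausdorff metric.

\begin{theorem}
The continuous, rigid motion invariant valuations on $\cK^n$ are exactly the
linear combinations of the intrinsic volumes $V_0,\ldots,V_n$.
\end{theorem}

Only the Euler characteristic $V_0=1$ and the volume $V_n$ will be needed below.

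In centro-affine geometry the rigid motions are replaced by $\SLn$, and $\cK^n$
is replaced by the space $\cK_o^n$ of bodies having the origin as an interior
point. Let $\cP_o^n$ be the set of polytopes in $\cK_o^n$. Ludwig
\cite{LudOrigin} determined the measurable, $\SLn$-invariant valuations on
$\cP_o^n$ which are homogeneous. Ludwig and Reitzner \cite{LR10} determined the
upper semicontinuous, $\SLn$-invariant valuations on $\cK_o^n$ which vanish on
polytopes, and they asked what happens without such side conditions. Haberl and
Parapatits \cite{HP14} gave the answer.

\begin{theorem}\label{main1}
For $n\geq2$, the upper semicontinuous, $\SLn$-invariant valuations
$\mu\colon\cK_o^n\to\R$ are exactly the maps of the form
\[
\mu(K)=c_0V_0(K)+c_1V_n(K)+c_2V_n(K^*)+\Omega_\varphi(K)
\]
with $c_0,c_1,c_2\in\R$ and $\varphi\in\Conc$.
\end{theorem}

The polar body $K^*$, the class $\Conc$, and the Orlicz surface areas
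$\Omega_\varphi$ are defined in Section~\ref{prelim}.

The difficulty left open in \cite{LR10} and overcome in \cite{HP14} was to find
the possible values of $\mu$ on polytopes. They are given by the next theorem,
which was proved in \cite{HP14} for upper semicontinuous valuations and in
\cite{HP16} as stated.

\begin{theorem}\label{main2}
For $n\geq2$, the Borel measurable, $\SLn$-invariant valuations
$\mu\colon\cP_o^n\to\R$ are exactly the maps of the form
\[
\mu(P)=c_0V_0(P)+c_1V_n(P)+c_2V_n(P^*)
\]
with $c_0,c_1,c_2\in\R$.
\end{theorem}

The proof in \cite{HP14,HP16} has separate arguments for the plane and for
higher dimensions. It depends on two theorems of Ludwig: a reduction to double
pyramids \cite{LudOrigin}, and a classification of vector valued valuations
\cite{LudMoment}. The second is needed to identify the change in $\mu$ when one
half of a double pyramid is sheared. A later proof, contained in the
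classification of tensor valuations in \cite{HP17}, also starts from double
pyramids and the planar case.

This note gives a proof of Theorem~\ref{main2} which needs neither of Ludwig's
theorems. It rests on two observations. First, every valuation on $\cP_o^n$ is a
linear functional on a space of step functions, and in this space every polytope
is a signed sum of truncated prisms. Second, the change in $\mu$ when an end of
a prism is tilted need not be identified, because it cancels in
\[
\mu(2P)-2^n\mu(P).
\]
This new valuation is therefore determined by its values on boxes, and it turns
out to be a combination of $V_0$ and the polar volume. The volume is then
recovered by polarity.

Theorem~\ref{main1} follows from Theorem~\ref{main2} in the same few lines as in
\cite{HP14}, using the theorem of Ludwig and Reitzner on valuations vanishing on
polytopes (Theorem~\ref{LR} below). As in \cite{HP14}, that theorem is quoted
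and not reproved. It is the only classification result we use, and it plays no
part in the proof of Theorem~\ref{main2}.

Several ingredients are adapted from earlier work. The additivity and
homogeneity behind Lemma~\ref{tilt}, the formula of Lemma~\ref{boxes} with its
splitting into even and odd parts, and the evaluation of a triangle in two ways
in Lemma~\ref{class} are polar counterparts of steps in
\cite[Lemmas 3.5--3.8 and 3.12]{HP14}, a paper which in turn builds on
\cite{LudOrigin}. The idea of reducing the odd part to Cauchy's equation is from
\cite{HP16}. The device of taking convex hulls with a fixed set, used in
Lemma~\ref{extension}, is familiar when that set is the origin (see
\cite{LR17}). Signed decompositions into prisms are classical.

\section{Preliminaries}\label{prelim}

The facts on convex bodies stated here without proof can be found in Schneider's
book \cite{Sch}. We put $\R_+=(0,\infty)$, and measurable always means Borel
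measurable. A real function $A$ on $\R$ or $\R_+$ is additive if
$A(x+y)=A(x)+A(y)$. Measurable additive functions are linear.

Let $\cP^n$ be the set of all nonempty convex polytopes in $\R^n$. We write
$\one_K$ for the indicator function of $K$ and $[K,T]$ for the convex hull of
$K\cup T$. Support functions of convex bodies satisfy
$h_{[K,T]}=\max(h_K,h_T)$, and $h_{K\cap L}=\min(h_K,h_L)$ if $K\cup L$ is
convex. Hence, for $K,L,T\in\cK^n$ with $K\cup L$ convex,
\begin{equation}\label{hull}
[K,T]\cup[L,T]=[K\cup L,T]\qquad\text{and}\qquad[K,T]\cap[L,T]=[K\cap L,T].
\end{equation}
Indeed, the first identity holds since each point of $[K\cup L,T]$ lies on a
segment from $K\cup L$ to $T$. The second then follows because the maximum
distributes over the minimum.

The polar body of $K\in\cK_o^n$ is
$K^*=\{y:\langle x,y\rangle\leq1\text{ for all }x\in K\}$. Polarity is a
continuous involution of $\cK_o^n$ and of $\cP_o^n$. It satisfies
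$(\phi K)^*=\phi^{-t}K^*$ for $\phi\in\GLn$, and it interchanges union and
intersection of two bodies whose union is convex. So if $\mu$ is a measurable,
$\SLn$-invariant valuation, then so is
\[
\mu^*(K):=\mu(K^*).
\]
In particular, $V_0$, $V_n$, and $V_n^*$ are continuous, $\SLn$-invariant
valuations on $\cK_o^n$.

By a box we mean a set $B=[-a_1,b_1]\times\cdots\times[-a_n,b_n]$ with
$a_i,b_i\in\R_+$. The coordinate hyperplanes cut $B^*$ into $2^n$ simplices,
whence
\begin{equation}\label{polarbox}
n!\,V_n^*(B)=\sum_{z\text{ vertex of }B}\frac1{|z_1\cdots z_n|}.
\end{equation}

The following form of the inclusion-exclusion principle is due to Volland
\cite{Vol} and Groemer \cite{Gro}. We include a proof for completeness.

\begin{lemma}\label{volland}
Let $\nu\colon\cP^n\to\R$ be a valuation. If a finite linear combination
$\sum a_i\one_{P_i}$ with $P_i\in\cP^n$ vanishes everywhere, then
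$\sum a_i\nu(P_i)=0$.
\end{lemma}

\begin{proof}
Choose finitely many hyperplanes such that each $P_i$ is an intersection of
closed halfspaces bounded by them. Let $\cL\subset\cP^n$ be the finite set of
all polytopes which are such intersections. Call $C\in\cL$ a cell if none of the
hyperplanes has points of $C$ strictly on both sides. A member of $\cL$ which
contains a relative interior point of a cell contains the whole cell. So the
indicator functions of the cells are linearly independent: a nontrivial
combination is nonzero in the relative interior of a maximal cell occurring in
it. Define a linear functional $\Lambda$ on their span by
$\Lambda(\one_C)=\nu(C)$.

If $K\in\cL$ is not a cell, then for one of the hyperplanes $H$ the sets
$K\cap H^+$, $K\cap H^-$, $K\cap H$ are members of $\cL$ properly contained in
$K$. We have $\one_K=\one_{K\cap H^+}+\one_{K\cap H^-}-\one_{K\cap H}$, and
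$\nu$ satisfies the same relation. By induction on inclusion, $\Lambda(\one_K)$
is defined and equals $\nu(K)$ for all $K\in\cL$. Now apply $\Lambda$ to
$\sum a_i\one_{P_i}$.
\end{proof}

It remains to define $\Omega_\varphi$. Let $\Conc$ be the set of concave
functions $\varphi\colon\R_+\to[0,\infty)$ such that $\varphi(t)\to0$ as $t\to0$
and $\varphi(t)/t\to0$ as $t\to\infty$, extended by $\varphi(0)=0$. For
$K\in\cK_o^n$, the outer unit normal $u(K,x)$ and the generalized Gaussian
curvature $\kappa(K,x)$ exist at $\cH^{n-1}$-almost every $x\in\partial K$, and
one puts
\[
\Omega_\varphi(K)=\int_{\partial K}
\varphi\left(\frac{\kappa(K,x)}{\langle x,u(K,x)\rangle^{n+1}}\right)
\langle x,u(K,x)\rangle\,d\cH^{n-1}(x).
\]
The theorem of Ludwig and Reitzner \cite{LR10} reads as follows.

\begin{theorem}\label{LR}
For $n\geq2$, the upper semicontinuous, $\SLn$-invariant valuations on $\cK_o^n$
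which vanish on $\cP_o^n$ are exactly the functionals $\Omega_\varphi$ with
$\varphi\in\Conc$.
\end{theorem}

\section{Proof of the Main Results}

We first extend valuations to step functions. Prisms are then used to pass from
arbitrary polytopes to boxes, and boxes are treated directly. The two main
theorems are deduced at the end of the section.

\subsection{Step Functions}

A \emph{step function} on $\R^n$ is a real function with bounded support which
is locally constant outside finitely many hyperplanes, \emph{none of which
contains the origin}. Functions which agree almost everywhere are identified.
The resulting vector space is denoted by $\cS^n$.

\begin{lemma}\label{extension}
The functions $\one_P$, $P\in\cP_o^n$, span $\cS^n$. For each valuation
$\mu\colon\cP_o^n\to\R$ there is a unique linear functional on $\cS^n$ which
maps $\one_P$ to $\mu(P)$ for all $P\in\cP_o^n$.
\end{lemma}

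\begin{proof}
Let $f$ be a step function with hyperplanes $H_1,\ldots,H_m$. Let $H_i^-$ be the
closed halfspace bounded by $H_i$ which contains the origin, and let
$R\in\cP_o^n$ contain the support of $f$. Then $f$ is a linear combination of
products $\one_R\chi_1\cdots\chi_m$, where each $\chi_i$ is $\one_{H_i^-}$ or
$1-\one_{H_i^-}$. Expanding these products proves the first assertion, and with
it uniqueness.

For existence, suppose that $\sum a_i\one_{P_i}=0$ almost everywhere, where
$P_i\in\cP_o^n$. We must show that $\sum a_i\mu(P_i)=0$. Let $x\in\R^n$. For
$t<1$ close to $1$, the point $tx$ is interior to every $P_i$ which contains $x$
and lies outside all the others. So the value of $\sum a_i\one_{P_i}$ at $x$ is
taken on a whole neighborhood of $tx$. Hence the sum vanishes everywhere.

Put $T=\bigcap P_i\in\cP_o^n$. By \eqref{hull}, $\nu(K)=\mu([K,T])$ is a
valuation on all of $\cP^n$. Since $\nu(P_i)=\mu(P_i)$, Lemma~\ref{volland}
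completes the proof.
\end{proof}

We denote this functional by $\mu$ as well. By uniqueness, for $\phi\in\GLn$ the
valuation $P\mapsto\mu(\phi P)$ extends to $f\mapsto\mu(f\circ\phi^{-1})$. In
particular, $\SLn$-invariance passes to the extension.

\subsection{Prisms}

Let $n\geq2$ and choose any linear coordinates $(x,t)\in\R^{n-1}\times\R$ on
$\R^n$. For $q\in\cS^{n-1}$ and affine functions $g,h$ on $\R^{n-1}$ with
$g(0)\neq0$ and $h(0)\neq0$, define the \emph{prism} $Z(q;g,h)\in\cS^n$ by
\[
Z(q;g,h)(x,t)=q(x)\left(\one_{\{t\leq h(x)\}}-\one_{\{t\leq g(x)\}}\right).
\]
If $q=\one_Q$ and $g\leq h$ on $Q$, this is the indicator function of the region
over $Q$ between the graphs of $g$ and $h$. For any three such affine functions,
\begin{equation}\label{stack}
Z(q;g,h)+Z(q;h,k)=Z(q;g,k).
\end{equation}
We call a valuation $\mu\colon\cP_o^n\to\R$ \emph{tilt invariant} if
\[
\mu(Z(q;g,h))=\mu(Z(q;g(0),h(0)))
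\]
for all prisms in all systems of linear coordinates. For $n=1$, every valuation
counts as tilt invariant. Tilt invariant valuations form a vector space.

The next lemma is the key to the proof. It needs no regularity.

\begin{lemma}\label{tilt}
Let $n\geq2$ and let $\mu\colon\cP_o^n\to\R$ be an $\SLn$-invariant valuation.
Then the valuation
\[
D\mu(P):=\mu(2P)-2^n\mu(P)
\]
is tilt invariant. In particular, if there is a $\lambda\neq2^n$ with
$\mu(2P)=\lambda\mu(P)$ for all $P$, then $\mu$ is tilt invariant.
\end{lemma}

\begin{proof}
Fix coordinates and $q$, and omit $q$ from the notation. For a linear function
$\ell$ on $\R^{n-1}$, relation \eqref{stack} gives
\[
Z(g,h)+Z(h,h+\ell)=Z(g,g+\ell)+Z(g+\ell,h+\ell).
\]
The shear $(x,t)\mapsto(x,t+\ell(x))$ has determinant one and carries $Z(g,h)$
to $Z(g+\ell,h+\ell)$. Therefore
\[
\delta(\ell):=\mu(Z(g,g+\ell))
\]
does not depend on $g$. Using \eqref{stack} again, we get
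$\delta(\ell+\ell')=\delta(\ell)+\delta(\ell')$.

The map $\psi(x,t)=(x,2^nt)$ has the same determinant as dilation by $2$, so
$\mu(2P)=\mu(\psi P)$. It carries $Z(g,g+\ell)$ to $Z(2^ng,2^ng+2^n\ell)$. Hence
\[
D\mu(Z(g,g+\ell))=\delta(2^n\ell)-2^n\delta(\ell)=0.
\]
So $D\mu$ vanishes on the first and the last summand in
\[
Z(g,h)=Z(g,g(0))+Z(g(0),h(0))+Z(h(0),h),
\]
which proves its tilt invariance. In the special case, $D\mu=(\lambda-2^n)\mu$.
\end{proof}

Below, $q\otimes f$ stands for the function $(x,t)\mapsto q(x)f(t)$, and
similarly for more factors.

\begin{lemma}\label{reduction}
Let $n\geq1$. A tilt invariant valuation $\mu\colon\cP_o^n\to\R$ which vanishes
on all parallelotopes in $\cP_o^n$ is zero.
\end{lemma}

\begin{proof}
We use induction on $n$. Every element of $\cP_o^1$ is a parallelotope, so let
$n\geq2$.

Fix linear coordinates and $I\in\cP_o^1$. The valuation $Q\mapsto\mu(Q\times I)$
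on $\cP_o^{n-1}$ vanishes on parallelotopes, and its extension is
$q\mapsto\mu(q\otimes\one_I)$. It is tilt invariant, because for $n\geq3$
interchanging the last two coordinates turns $Z(q';g,h)\otimes\one_I$ into the
prism $Z(q'\otimes\one_I;g,h)$. By induction it is zero. Since the functions
$\one_I$ span $\cS^1$, we obtain $\mu(q\otimes f)=0$ for all $q\in\cS^{n-1}$ and
$f\in\cS^1$. Prisms with constant $g$ and $h$ are of this form. By tilt
invariance, $\mu$ vanishes on all prisms in all coordinate systems.

Now let $P\in\cP_o^n$. Choose coordinates such that the $t$-axis is parallel to
no facet of $P$ and lies in the linear hull of no $(n-2)$-dimensional face. Each
facet is then the graph of an affine function $h_i$ over a polytope
$Q_i\subset\R^{n-1}$, and $h_i(0)\neq0$. No facet hyperplane of $Q_i$ contains
the origin. Otherwise the $t$-axis would meet the affine hull of an
$(n-2)$-dimensional face of $P$, necessarily in a nonzero point, and would lie
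in its linear hull. Thus $\one_{Q_i}\in\cS^{n-1}$.

Put $\varepsilon_i=1$ for upper facets and $\varepsilon_i=-1$ for lower facets.
Almost every line parallel to the $t$-axis either misses $P$ or meets exactly
one upper and one lower facet. Hence
\[
\one_P=\sum_i\varepsilon_i\,Z(\one_{Q_i};1,h_i)
\]
in $\cS^n$, and $\mu(P)=0$ follows.
\end{proof}

\subsection{Boxes}

On boxes, every measurable invariant valuation is given by a sum over the
vertices which resembles \eqref{polarbox}.

\begin{lemma}\label{boxes}
Let $n\geq2$ and let $\mu\colon\cP_o^n\to\R$ be a measurable, $\SLn$-invariant
valuation. Then there is a measurable $F\colon\R_+\to\R$ such that every box $B$
satisfies
\begin{equation}\label{boxformula}
\mu(B)=\sum_{z\text{ vertex of }B}F\left(\frac1{|z_1\cdots z_n|}\right).
\end{equation}
\end{lemma}

\begin{proof}
For $r>0$ consider the even and the odd step function
\[
u_r=\one_{[-r,r]}\qquad\text{and}\qquad
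v_r=\one_{[-1,r]}-\one_{[-r,1]}=(u_r-u_1)\operatorname{sgn}.
\]
In $\cS^1$ they satisfy
\begin{equation}\label{uv}
\one_{[-a,b]}=\tfrac12(u_a+u_b+v_b-v_a)\qquad\text{and}\qquad
v_r(\,\cdot\,/s)=v_{rs}-v_s.
\end{equation}
We claim that $\mu(f_1\otimes\cdots\otimes f_n)=0$ whenever each factor is of
type $u$ or $v$ and at least one is of type $v$.

If both types occur, change the signs of two coordinates, one of each type. This
map has determinant one and turns the product into its negative, which proves
the claim in this case. If all factors are of type $v$, fix $f_3,\ldots,f_n$ and
put
\[
G(r,s)=\mu(v_r\otimes v_s\otimes f_3\otimes\cdots\otimes f_n).
\]
A quarter turn in the first two coordinates shows that $G(r,s)=-G(s,r)$. The
substitution $(x_1,x_2)\mapsto(sx_1,x_2/s)$ turns $v_r(x_1/s)v_t(x_2)$ into
$v_r(x_1)v_t(x_2/s)$, so \eqref{uv} yields
\[
G(rs,t)-G(s,t)=G(r,st)-G(r,s).
\]
We now use a standard argument for antisymmetric cocycles. By the last two
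relations, $E(r,s,t):=G(rs,t)-G(r,t)-G(s,t)$ satisfies
\[
E(r,s,t)=G(r,st)-G(r,s)-G(r,t)=-E(s,t,r).
\]
Applying this three times gives $E=-E$. So $G(rs,t)=G(r,t)+G(s,t)$. Moreover,
$G(r,t)$ is measurable in $r$, being a signed sum of values of $\mu$ on boxes
which depend continuously on $r$. Thus $G(r,t)=k(t)\log r$ for some $k(t)\in\R$.
For $t\neq1$ we get $k(t)=0$ from $G(t,t)=0$, and $k(1)=0$ since $v_1=0$. The
claim is proved.

Expand $\one_B$ by the first identity in \eqref{uv}. By the claim, $\mu(B)$ is
the sum over the vertices $z$ of
$2^{-n}\mu(u_{|z_1|}\otimes\cdots\otimes u_{|z_n|})$. Invariance under diagonal
matrices now gives \eqref{boxformula} with
$F(s)=2^{-n}\mu([-1/s,1/s]\times[-1,1]^{n-1})$.
\end{proof}

Under tilt invariance, the function $F$ can be read off from triangles.

\begin{lemma}\label{class}
Let $n\geq2$. Every measurable, $\SLn$-invariant, and tilt invariant valuation
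$\mu\colon\cP_o^n\to\R$ is a linear combination of $V_0$ and $V_n^*$.
\end{lemma}

\begin{proof}
Let $a,b,c>0$ and $W=[-1,1]^{n-2}$, a factor to be omitted if $n=2$. The
polytope
\[
\{(x_1,x_2):x_1\geq-a,\ x_2\geq-b,\ x_1+x_2\leq c\}\times W
\]
is a prism in the $x_2$-direction, between $-b$ and $c-x_1$. It is also a prism
in the $x_1$-direction, between $-a$ and $c-x_2$. Tilt invariance therefore
gives
\[
\mu([-a,b+c]\times[-b,c]\times W)=\mu([-a,c]\times[-b,a+c]\times W).
\]
Insert \eqref{boxformula}, divide by $2^{n-2}$, and subtract
$F(\frac1{ab})+F(\frac1{ac})+F(\frac1{bc})$ from both sides. The result is
$H(b,c)=H(a,c)$, where
\[
H(b,c)=F\left(\frac1{b(b+c)}\right)+F\left(\frac1{c(b+c)}\right)
-F\left(\frac1{bc}\right).
\]
So $H$ does not depend on its first argument. Being symmetric, it is equal to a
constant $\alpha$. Given $x,y>0$, the choice $(b,c)=(y,x)/\sqrt{xy(x+y)}$ yields
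\[
F(x)+F(y)-F(x+y)=\alpha.
\]
Thus $A=F-\alpha$ is additive. By \eqref{polarbox} and \eqref{boxformula},
\begin{equation}\label{onboxes}
\mu(B)=2^n\alpha+A\left(n!\,V_n^*(B)\right)
\end{equation}
for all boxes $B$. Since $A$ is measurable, it is linear. So there are constants
$\beta,\gamma$ such that $\mu-\beta V_0-\gamma V_n^*$ vanishes on boxes. It then
vanishes on their $\SLn$ images, that is, on all parallelotopes in $\cP_o^n$. By
Lemma~\ref{tilt} with $\lambda=1$ and $\lambda=2^{-n}$, the valuations $V_0$ and
$V_n^*$ are tilt invariant. Lemma~\ref{reduction} now shows that
$\mu-\beta V_0-\gamma V_n^*=0$.
\end{proof}

\subsection{The Classification}

\begin{proof}[Proof of Theorem~\ref{main2}]
We saw in Section~\ref{prelim} that the listed maps have the stated properties.
Conversely, let $\mu$ be a measurable, $\SLn$-invariant valuation on $\cP_o^n$.
Then $D\mu$ is one as well. By Lemmas~\ref{tilt} and~\ref{class}, it is a linear
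combination of $V_0$ and $V_n^*$. Since
\[
DV_0=(1-2^n)V_0\qquad\text{and}\qquad DV_n^*=(2^{-n}-2^n)V_n^*,
\]
there are constants $c,c_2$ such that $\nu=\mu-cV_0-c_2V_n^*$ satisfies
$D\nu=0$. This means $\nu(2P)=2^n\nu(P)$, and consequently
\[
\nu^*(2P)=\nu(\tfrac12P^*)=2^{-n}\nu^*(P)
\]
for all $P\in\cP_o^n$. So $\nu^*$ is tilt invariant by Lemma~\ref{tilt}, and
Lemma~\ref{class} gives $\nu^*=c'V_0+c_1V_n^*$ with constants $c',c_1$. Hence
$\nu=c'V_0+c_1V_n$, and the theorem follows with $c_0=c+c'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
The listed maps have the stated properties by Theorem~\ref{LR} and the
continuity of $V_0$, $V_n$, and $V_n^*$. Conversely, let $\mu$ be an upper
semicontinuous, $\SLn$-invariant valuation on $\cK_o^n$. Its restriction to
$\cP_o^n$ is measurable, so by Theorem~\ref{main2} it agrees there with some
$c_0V_0+c_1V_n+c_2V_n^*$. Subtracting this continuous valuation from $\mu$
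leaves an upper semicontinuous, $\SLn$-invariant valuation which vanishes on
$\cP_o^n$. By Theorem~\ref{LR}, it equals $\Omega_\varphi$ for some
$\varphi\in\Conc$.
\end{proof}

\section{A Corollary}

Ludwig \cite[Section 2.1]{LudSurvey} lists as open the classification of
$\SLn$-invariant valuations on $\cP_o^n$ without any regularity assumption. The
above proof settles the special case of valuations which are also invariant
under reflections.

\begin{theorem}
For $n\geq2$, the valuations $\mu\colon\cP_o^n\to\R$ which are invariant under
all linear maps of determinant $\pm1$ are exactly the maps of the form
\[
\mu(P)=c_0+A_1(V_n(P))+A_2(V_n(P^*))
\]
with $c_0\in\R$ and additive functions $A_1,A_2\colon\R_+\to\R$.
\end{theorem}

\begin{proof}
For additive $A$, the maps $A\circ V_n$ and $A\circ V_n^*$ are valuations with
the required invariance. Since $A$ commutes with multiplication by positive
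rationals, we also have
\begin{equation}\label{eigen}
D(A\circ V_n^*)=(2^{-n}-2^n)\,A\circ V_n^*.
\end{equation}
In particular, $A\circ V_n^*$ is tilt invariant.

For the converse, note that measurability was used twice in the proof of
Theorem~\ref{main2}. In Lemma~\ref{boxes} it served to show that $G=0$. This now
follows by changing the sign of the first coordinate, so \eqref{boxformula}
holds with some function $F$. In Lemma~\ref{class} it served to show that $A$ is
linear. Without this step, \eqref{onboxes} and Lemma~\ref{reduction} show that
every tilt invariant valuation with the present invariance has the form
$\beta V_0+A'\circ V_n^*$ with $A'$ additive.

Apply this to $D\mu$. By \eqref{eigen}, there are a constant $c$ and an additive
$A_2$ such that $\nu=\mu-cV_0-A_2\circ V_n^*$ satisfies $D\nu=0$. As before,
$\nu^*$ is tilt invariant. So $\nu^*=c'V_0+A_1\circ V_n^*$ with $A_1$ additive,
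that is, $\nu=c'V_0+A_1\circ V_n$.
\end{proof}

\end{document}
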